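# Crystal Bases Extend the Jeu de Taquin Rule Beyond d-Complete Posets

Claude

*Autonomous unpublished manuscript*

## Abstract

Proctor used the classification of d-complete posets to prove that they have the jeu de taquin property, and he asked for the algebraic mechanism behind this fact. We show that each move of a slide is a Kashiwara operator for a Levi subalgebra, acting on a word of roots. This description needs no surrounding poset, and it rectifies tableaux whose shapes lie in no d-complete poset. We prove that the extended rectification is a Littlewood-Richardson rule. In every symmetrizable Kac-Moody Grassmannian, it computes all Levi-movable coefficients in the product of a minuscule Schubert class with an arbitrary Schubert class. The proof uses no classification.

## 1. Introduction

Here is a sequel to the Upper Echelon Replacement Problem of [Pr1]:

**Missing Echelon Problem.** *A company has lost its upper management. Each vacancy is filled by promoting the most senior immediate subordinate, until no more promotions are possible. If the organizational chart is d-complete, the outcome is independent of the order in which the vacancies are treated. Can the outcome be computed from the survivors alone, by a rule which never mentions a vacancy? Does that rule still work when the survivors' chart fits inside no d-complete chart, as when one survivor has three supervisors? For Young diagrams, the number of initial assignments with a given outcome is a Littlewood-Richardson coefficient. What does it count in general?*

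The elements of a d-complete poset can be viewed as roots of a Kac-Moody algebra [Pr2] [Ste]. Listing the survivors by seniority produces a word of roots, which lies in a crystal for a Levi subalgebra. Theorem 4.1 states that each promotion is a raising operator of this crystal. So the outcome is the highest weight element in the component of the word.

Our main result is Theorem 4.2. It applies to chains which start at an *arbitrary* minimal coset representative $u$. Raising the word of such a chain always produces the word of a straight tableau, and the number of chains from $u$ to $w$ with a given outcome is a Schubert structure constant.

Thomas and Yong [TY] proved a jeu de taquin rule for (co)minuscule varieties. Chaput and Perrin [CP] extended it to Kac-Moody flag varieties when all three Schubert classes are Λ-(co)minuscule. Both proofs rest on [Pr1] and proceed case by case. Our theorems contain Proctor's theorem and the simply laced cases of those rules. The new statements are the identification of slides with crystal operators for all d-complete posets, and the rectification and counting theorem in which only one of the three classes is minuscule.

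For Young diagrams, the link between slides and crystal operators is classical. The closest precursor of Theorem 4.1 is van Leeuwen's jeu de taquin for Littelmann paths [Lee]. Purbhoo [Pur] gave a geometric explanation of slides on Young diagrams.

The Levi-movable coefficients are the structure constants of the Belkale-Kumar product [BK], for which Knutson and Purbhoo [KP] gave a rule in type A. Proposition 6.1 is a Kac-Moody form of the description of this product in [BK]. It rests on Kostant's harmonic forms [Kos], which Spink and Tewari [ST] recently used to write type A structure constants as sums of squares with rational weights. We turn such a sum of squares into a count by deforming it to a quantum group and letting $q\to0$.

We do not obtain a rule for all Schubert structure constants: one factor must be minuscule, and the coefficient must be Levi-movable. In type A, unrestricted rules of a different nature were recently found by Lam [Lam] and by Hodges and Yin [HY].

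Sections 2 and 4 suffice for understanding the results. Section 3 states the theorems that we quote. Section 5 is elementary and proves Theorem 4.1. Sections 6 - 9 prove Theorem 4.2.

## 2. Definitions of Tableaux, Words, and Rectification

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$ for $i\in I$, and Weyl group $W$. Normalize the invariant form so that each $(\alpha_i,\alpha_i)$ is a positive even integer, equal to 2 when the Cartan matrix is symmetric. Choose $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

Fix $k\in I$ and set $J:=I-\{k\}$. The *level* of an element of the root lattice is its coefficient of $\alpha_k$. Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$ according to the sign of the level. For $w\in W$, let $\operatorname{Inv}(w):=\{\beta>0: w\beta<0\}$. Let $\operatorname{lev}(w)$ be the sum of the levels of these roots, and set

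$$\chi_w:=w^{-1}\rho-\rho=-\sum_{\beta\in \operatorname{Inv}(w)}\beta,\qquad [w]:=\prod_{\beta\in \operatorname{Inv}(w)}(\beta,\beta).$$

The set $W^J$ of minimal representatives for $W/W_J$ consists of the elements with no inversion of level zero. If $w\in W^J$, then $\chi_w$ is dominant for $\mathfrak l$. Let $V_w$ be the irreducible $\mathfrak l$-module with highest weight $\chi_w$. The module $X:=V_{s_k}$ is the level $-1$ part of $\mathfrak g$. Let $B$ be its crystal. For each real root $\beta$ of level one, $B$ has a unique element $b_\beta$ of weight $-\beta$.

Let $z\in W^J$. If $\beta:=z^{-1}\alpha_i$ has level one, we call $z\to s_iz$ a *step* with *root* $\beta$. Then $s_iz\in W^J$ and $\operatorname{Inv}(s_iz)=\operatorname{Inv}(z)\cup\{\beta\}$. A *tableau* $T$ of *shape* $w/u$ is a sequence of steps

$$u=u_0\to u_1\to\cdots\to u_n=w.$$

If its roots are $\beta_1,\dots,\beta_n$, its *word* is $b(T):=b_{\beta_1}\otimes\cdots\otimes b_{\beta_n}$. A tableau of shape $v/e$ is *straight* of shape $v$, and such an element $v$ is *minuscule*. (In multiply laced types these are the Λ-cominuscule elements of [CP].)

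We use Kashiwara's tensor convention. For $j\in J$ and $b_1\otimes\cdots\otimes b_n$, set

$$\eta_a:=\varepsilon_j(b_a)-\sum_{t<a}\langle \operatorname{wt} b_t,\alpha_j^\vee\rangle .\tag{1}$$

If the maximum of the $\eta_a$ is positive, the raising operator $e_j$ acts on the first factor at which it is attained. Otherwise $e_j$ gives zero. Each connected component has a unique *highest* element, which is killed by every $e_j$.

**Definition.** A tableau $T$ *rectifies to* a straight tableau $U$ if $b(U)$ is the highest element in the component of $b(T)$.

By (1), prefixes of highest elements are highest, and raising a word keeps each prefix in its own component. This gives:

**Lemma 2.1.** *A tableau $T$ rectifies to $U=(e\to v_1\to\cdots\to v_n)$ if and only if, for every $a$, the first $a$ letters of $b(T)$ lie in a component of highest weight $\chi_{v_a}$.*

## 3. Facts About Cohomology and Quantum Groups

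Let $\sigma_w$ be the Schubert classes of the flag variety of $\mathfrak g$, and write $\sigma_u\sigma_v=\sum c_{uv}^w\sigma_w$. The classes indexed by $W^J$ span the cohomology of the Grassmannian associated to $k$. Set

$$\tilde c_{uv}^{\,w}:=\frac{[w]}{[u][v]}\,c_{uv}^w .$$

For a symmetric Cartan matrix we have $\tilde c=c$. Chevalley's formula gives $\tilde c_{z,s_k}^{\,z'}=1$ for every step $z\to z'$.

Set $Q(\chi):=(\chi+2\rho,\chi)$. The Casimir operator of $\mathfrak l$ acts by $Q(\chi)$ on the irreducible module of highest weight $\chi$. So it *vanishes on every* $V_w$. Also, $Q(\chi)\ne0$ for every weight $\chi\neq\chi_w$ of $V_w$ [Kac, Proposition 11.4]. Let $\Omega$ be the Casimir tensor of $\mathfrak l$, and let $\omega$ be the Chevalley involution. Let $f_w$ be the exterior product of root vectors for the roots $-\beta$, where $\beta\in\operatorname{Inv}(w)$.

**(F1)** [GL] [Liu]. Identify the restricted cochain algebra of $\mathfrak u^+$ with $\bigwedge\mathfrak u^-$. Its cohomology is the $\mathfrak l$-module $H=\bigoplus_{w\in W^J}V_w$. The summand $V_w$ has degree $\ell(w)$ and is represented by the irreducible submodule generated by $f_w$. Likewise, the $f_w$ for $w\in W$ give a basis for the cohomology of the positive nilpotent subalgebra $\mathfrak n^+$.

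**(F2)** [Kos] [Kum] [KK]. Identify the relative cochain algebra of $(\mathfrak g,\mathfrak h)$, degree by degree, with
$$\prod_\chi(\textstyle\bigwedge\mathfrak n^-)_\chi\otimes(\bigwedge\mathfrak n^+)_{-\chi}.$$
For $w\in W$, define a cochain $\xi_w=\sum_{\chi\le\chi_w}\xi_{w,\chi}$ as follows. Its first term is $f_w\otimes\omega(f_w)$. For $\chi<\chi_w$, the term $\xi_{w,\chi}$ is zero if $Q(\chi)=0$, and otherwise

$$Q(\chi)\,\xi_{w,\chi}=2\sum_{\gamma>0}\sum_r(\operatorname{ad}f^r_\gamma\otimes \operatorname{ad}e^r_\gamma)\,\xi_{w,\chi+\gamma}.\tag{2}$$

Here $e_\gamma^r$ and $f_\gamma^r$ are dual bases of $\mathfrak g_\gamma$ and $\mathfrak g_{-\gamma}$. Each $\xi_w$ is a cocycle. There is an algebra isomorphism from $H^*(\mathfrak g,\mathfrak h)$ to the complex cohomology of the flag variety which sends the class of $\xi_w$ to a nonzero multiple of $\sigma_w$.

**(F3)** [Dri] [EK]. Give category $\mathcal O$ of $\mathfrak l$ over $\mathbb C[[\hbar]]$ the Knizhnik-Zamolodchikov associator. This is a power series in $\hbar\Omega_{12}$ and $\hbar\Omega_{23}$ with constant term 1. The resulting monoidal category is equivalent to category $\mathcal O$ of $U_\hbar(\mathfrak l)$, with irreducible integrable modules corresponding to their quantum analogs. (The algebra $\mathfrak l$ is the orthogonal sum of a Kac-Moody algebra and a central subalgebra. The central part only adds scalars to $\Omega$ on our modules, and these do not affect the associator.)

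**(F4)** [Kas]. A tensor product of irreducible integrable highest weight $U_q(\mathfrak l)$-modules over $\mathbb Q(q)$ has the tensor product crystal base. This base is orthonormal at $q=0$ for the product of the standard symmetric bilinear forms. Each isotypic projection on a block of consecutive factors is self-adjoint and preserves the crystal lattice. At $q=0$, it retains exactly those crystal elements whose block lies in a component of the given highest weight.

## 4. Main Results and Overview of Proof

A *listing* of a poset is an enumeration in which larger elements precede smaller ones. By [Pr2] and [Ste], each connected d-complete poset $P$ can be identified with $\operatorname{Inv}(w)$ for a minuscule $w$ of simply laced type, so that its listings are the root sequences of the straight tableaux of shape $w$. Each filter $F$ is then $\operatorname{Inv}(z_F)$ for a minuscule $z_F$. For filters $F\subseteq F'$, the listings of $F'-F$ are the tableaux of shape $z_{F'}/z_F$.

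**Theorem 4.1.** *In a connected d-complete poset, each move of a jeu de taquin slide applies one raising operator to the word of the tableau. Hence sliding out all of the vacancies, in any permissible order, produces the rectification of Section 2.*

**Theorem 4.2.** *Let $\mathfrak g$ be symmetrizable and let $u,w\in W^J$.*

*(a) Every tableau of shape $w/u$ rectifies to a straight tableau.*

*(b) Let $U$ be any straight tableau, of shape $v$. Suppose that $\ell(w)=\ell(u)+\ell(v)$ and $\operatorname{lev}(w)=\operatorname{lev}(u)+\operatorname{lev}(v)$. Then*

$$c_{uv}^w=\frac{[u][v]}{[w]}\cdot\#\{T\text{ of shape }w/u:\ T\text{ rectifies to }U\}.$$

The level equation is the Belkale-Kumar condition for Levi-movability. It follows from the length equation when $u$ and $w$ are minuscule. So (b) computes every structure constant of every cominuscule variety.

The words counted in (b) lie in one copy of the crystal of $V_v$. Section 9 shows that they become highest after the highest element of the crystal of $V_u$ is prefixed. Hence:

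**Corollary 4.3.** *In (b), the number $\tilde c_{uv}^{\,w}$ is an integer no larger than the multiplicity of $V_w$ in $V_u\otimes V_v$.*

**Example.** Take type $D_4$ with central node $k$ and leaves $1,2,3$. Denote the root $\alpha_k+\sum_{j\in S}\alpha_j$ by $S$. The element $u=s_ks_1s_2s_3s_k$ is not minuscule. The six tableaux from $u$ to the longest $w\in W^J$ list $12,13,23$ in any order, followed by $123$. This is the chart with one employee and three supervisors.

Here $\mathfrak l$ has type $A_1^3$. Write $-$ in row $j$ if $j\in S$, and $+$ otherwise. By (1), raising the word with roots $(12,13,23,123)$ gives

$$\begin{matrix}-&-&+&-\\-&+&-&-\\+&-&-&-\end{matrix}\quad\longrightarrow\quad\begin{matrix}+&+&+&-\\+&+&-&+\\+&-&+&+\end{matrix}$$

The result $(\varnothing,3,2,1)$ is a straight tableau of shape $v=s_1s_2s_3s_k$. By symmetry, each of the six such tableaux is obtained once. Thus $c_{uv}^w=1$. ▯

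Many such shapes occur. Take any symmetric Cartan matrix and any dominant integral weight $\nu$, and adjoin a node $k$ with $(\alpha_k,\alpha_j)=-(\nu,\alpha_j)$. Reflecting the new fundamental weight by $s_k$ gives a weight with the coordinates of $\nu$ at the old nodes. So for every $\lambda$ in the orbit of $\nu$, the reduced words of any λ-minuscule element are the tableaux of some shape $w/u$.

To prove Theorem 4.2, we study the multiplication $V_u\otimes X^{\otimes n}\to V_w$ in the algebra $H$. Multiplying from the left splits this map into pieces of equal squared norm, one for each $T$. Multiplying the copies of $X$ first splits it into one piece for each $U$, of relative squared norm $\tilde c_{uv}^{\,w}$. The map is killed by every Casimir tensor, so these ratios do not change under quantization. At $q=0$, both splittings are partitions of one orthonormal basis.

## 5. Slides Are Crystal Operators

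In this section $\mathfrak g$ is simply laced. Every root then has squared length at most 2. If $\beta$ is real of level one, it follows that $b_\beta$ is at an end of each of its $j$-strings. Thus

$$\varepsilon_j(b_\beta)=\max\{0,(\beta,\alpha_j)\}.\tag{3}$$

For any subset $F\subseteq P$, set $\chi_F:=-\sum_{\beta\in F}\beta$. This weight is dominant for $\mathfrak l$ when $F$ is a filter.

**Lemma 5.1.** *Suppose $F\subset F\cup\{p\}\subset F\cup\{p,y\}$ are distinct filters and $p$ covers $y$. Then $y-p=\alpha_j$ for some $j\in J$. Moreover, $(p,\alpha_j)=-1$ and $(\chi_F,\alpha_j)=0$.*

Proof. Let $z:=z_F$, and let the two steps use $s_i$ and then $s_{i'}$. If these reflections commuted, then $y$ could be listed before $p$. So $(\alpha_i,\alpha_{i'})=-1$, and $y=p+\gamma$ with $\gamma:=z^{-1}\alpha_{i'}$. The root $\gamma$ has level zero. Since $z$ sends every $\alpha_j$ with $j\in J$ to a positive root and $z\gamma$ is simple, we must have $\gamma=\alpha_j$ for some $j\in J$. Finally $(p,\gamma)=(\alpha_i,\alpha_{i'})=-1$ and $(\chi_z,\gamma)=(\rho,z\gamma)-(\rho,\gamma)=0$. ▯

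Proof of Theorem 4.1. During a slide, let $p$ be the location of the moving vacancy. Let $F_0$ be the filter of vacancies which have not yet been moved. Let $y_1,\dots,y_n$ be the locations of the labels in order of seniority. The slide keeps track of an index $a$ such that a listing of $F_0$ followed by

$$y_1,\dots,y_{a-1},\ p,\ y_a,\dots,y_n$$

is a listing of a filter. Initially $a=1$. If $p$ and $y_a$ are incomparable, we increase $a$. Otherwise $p$ covers $y_a$, and the label and the vacancy trade locations before $a$ is increased.

Consider such a trade. Set $F_t:=F_0\cup\{y_1,\dots,y_t\}$. Lemma 5.1 gives $y_a=p+\alpha_j$. Set $h_t:=(\chi_{F_t},\alpha_j)$. For $t<a$, the set $F_t$ is a filter, so $h_t\ge0$. For $t\ge a$, the set $F_t\cup\{p\}$ is a filter, so $h_t\ge-1$. The lemma also gives $h_{a-1}=0$ and $h_a=-1$.

By (1) and (3), we have $\eta_t=h_0-\min(h_{t-1},h_t)$. The maximum is $h_0+1>0$, and it is first attained at $t=a$. So $e_j$ replaces $b_{y_a}$ by $b_p$, which is exactly the trade.

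For a straight tableau, the same formula gives $\eta_t\le 0$ for all $t$ and $j$. So its word is highest. Therefore every emptying ends at the unique highest element in the component of the original word. ▯

## 6. Structure Constants as Squared Norms

Return to symmetrizable $\mathfrak g$. Give each $V_w$ the contravariant bilinear form with $(f_w,f_w)=1$, and give tensor products the product forms. Adjoints are denoted by $*$. Let $\mu_{uv}^w:V_u\otimes V_v\to V_w$ be a component of the multiplication in $H$. Then $\mu_{uv}^w(\mu_{uv}^w)^*$ is a scalar.

**Proposition 6.1.** *There are nonzero constants $\kappa_w$ for $w\in W^J$ such that*

$$\mu_{uv}^w(\mu_{uv}^w)^*=\frac{\kappa_w}{\kappa_u\kappa_v}\,\tilde c_{uv}^{\,w}$$

*whenever $\ell(w)=\ell(u)+\ell(v)$ and $\operatorname{lev}(w)=\operatorname{lev}(u)+\operatorname{lev}(v)$.*

Proof. In the cochain algebra of (F2), assign to the component indexed by $\chi$ the level of $-\chi$. Let $\mathcal F^r$ consist of the cochains supported in levels at least $r$. This filtration is multiplicative. Write the differential as $D=D'+D''$. Here $D'$ uses the brackets within $\mathfrak n^+$ and within $\mathfrak n^-$, and it preserves $\chi$. The part $D''$ uses the mixed brackets, and it strictly lowers $\chi$.

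We first claim that a cocycle in $\mathcal F^r$ is cohomologous to a combination of the $\xi_z$ with $\operatorname{lev}(z)\ge r$. Its components for which $-\chi$ has least height are $D'$-closed. By (F1), they equal a combination of the $f_z\otimes\omega(f_z)$ plus a boundary $D'\zeta$, all with those same values of $\chi$. Subtract the corresponding combination of the $\xi_z$, subtract $D\zeta$, and repeat. The process stays in $\mathcal F^r$ and converges in the direct product. Only finitely many $z$ have the required length. This proves the claim.

For $w\in W^J$, let $\iota_w:=\sum_y y\otimes\omega(y)$, where $y$ runs through an orthonormal weight basis of $V_w\subseteq\bigwedge\mathfrak u^-$. This cochain is $\mathfrak l$-invariant. We next claim that

$$\xi_w\equiv\iota_w\pmod{\mathcal F^{\operatorname{lev}(w)+1}}.\tag{4}$$

In level $\operatorname{lev}(w)$, only the roots $\gamma$ of $\mathfrak l$ contribute to (2). For such roots, invariance gives $(f_\gamma^r\otimes e_\gamma^r)\iota_w=-(f_\gamma^re_\gamma^r\otimes1)\iota_w$. The vanishing of the Casimir operator says that $-2\sum f_\gamma^re_\gamma^r$ acts by $Q(\chi)$ on $(V_w)_\chi$. Hence $\iota_w$ satisfies (2) in this level. It has the correct first term, and $Q$ is nonzero at all other weights of $V_w$. Induction on height now gives (4).

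The $\mathfrak l$-invariant elements of the completed product $\bigwedge\mathfrak u^-\,\hat\otimes\bigwedge\mathfrak u^+$ are the cochains relative to $\mathfrak l$. On them, the level-preserving part of $D$ is the tensor product $\delta$ of the differentials for $\mathfrak u^+$ and $\mathfrak u^-$. By complete reducibility, both factor complexes retract $\mathfrak l$-equivariantly onto their cohomology. The $V_w$ are pairwise nonisomorphic, so the $\iota_w$ form a basis for the $\delta$-cohomology of the invariants.

Expanding in orthonormal bases therefore gives

$$\iota_u\iota_v=\sum_w g_w\iota_w+\delta\zeta,\qquad g_w:=(-1)^{\ell(u)\ell(v)}\mu_{uv}^w(\mu_{uv}^w)^*.$$

Here $\zeta$ is invariant of level $r:=\operatorname{lev}(u)+\operatorname{lev}(v)$, and $w$ ranges over the elements in the statement. By (4), the cocycle $\xi_u\xi_v-\sum g_w\xi_w-D\zeta$ lies in $\mathcal F^{r+1}$. By the first claim, $g_w$ is the coefficient of the class of $\xi_w$ in the class of $\xi_u\xi_v$.

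Now apply (F2). Absorb its nonzero multiples, the factors $[w]$, and the signs $(-1)^{\binom{\ell(w)}2}$ into the constants $\kappa_w$. ▯

## 7. Coherent Vectors

For the rest of the paper, fix $u,w\in W^J$ with

$$\ell(w)-\ell(u)=\operatorname{lev}(w)-\operatorname{lev}(u)=n.$$

These equations hold under the hypotheses of either part of Theorem 4.2. We use the standard fact that a nonzero highest weight vector in $V_z\otimes X$ has a nonzero component in $f_z\otimes X$.

**Lemma 7.1.** *Let $z,z'\in W^J$. If $V_{z'}$ occurs in $V_z\otimes X$, then $z\to z'$ is a step and the multiplicity is one.*

Proof. By the fact just stated, $\chi_{z'}=\chi_z-\beta$ for a root $\beta$ of level one, and the multiplicity is at most $\dim\mathfrak g_\beta$. The equation $Q(\chi_{z'})=0$ becomes $2(\rho,z\beta)=(\beta,\beta)$. If $\beta$ were imaginary, then $z\beta$ would be positive while $(\beta,\beta)\le0$, a contradiction. So $\beta$ is real, and the coroot of $z\beta$ has height one. Thus $z\beta=\alpha_i$ for some $i$. Since $\chi_{s_iz}=\chi_{z'}$, we have $z'=s_iz$. ▯

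Set $M:=M_0\otimes\cdots\otimes M_n$, where $M_0:=V_u$ and the other factors are $X$. Let $m:M\to V_w$ be multiplication in $H$ followed by projection. Let $P^z_{a,b}$ be the $V_z$-isotypic projection on the block $M_a\otimes\cdots\otimes M_b$, and set $P_{a,b}:=\sum_{z\in W^J}P^z_{a,b}$. Projections on nested or disjoint blocks commute.

For a tableau $T=(u_b)$ of shape $w/u$ and a straight tableau $U=(v_b)$ with $n$ steps, set

$$\Pi_T:=\prod_{b=1}^nP_{0,b}^{u_b},\qquad \Pi^U:=\prod_{b=1}^nP_{1,b}^{v_b}.$$

**Proposition 7.2.** *We have $mP_{a,b}=m$ and $m=\sum_Tm\Pi_T=\sum_Um\Pi^U$. There is a constant $\kappa\ne0$ such that*

$$m\Pi_Tm^*=\kappa,\qquad m\Pi^Um^*=\kappa\,\tilde c_{uv}^{\,w},$$

*where $v$ is the shape of $U$. Moreover, $m\Omega_{ab}=0$ and $\Omega_{ab}m^*=0$ for all $a<b$.*

Proof. By associativity, any block may be multiplied first. Its product lies in $\bigoplus V_z$, so $mP_{a,b}=m$. Lemma 7.1 then gives the two expansions.

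The map $m\Pi_T$ is the composite of the multiplications $\mu_{u_{b-1},s_k}^{u_b}$. By Proposition 6.1 and Chevalley's formula, $m\Pi_Tm^*$ telescopes to $\kappa:=\kappa_w/(\kappa_u\kappa_{s_k}^n)$. The map $m\Pi^U$ is the analogous composite for $U$, followed by $\mu_{uv}^w$. This gives the second formula.

By graded commutativity, we may also multiply any two factors $M_a$ and $M_b$ first. The Casimir operator vanishes on each of them, so it equals $2\Omega_{ab}$ on their tensor product. It also vanishes on $H$. Hence $m\Omega_{ab}=0$. The last equation follows because $\Omega_{ab}$ is self-adjoint. ▯

Let $N$ be the number of tableaux of shape $w/u$. If $N=0$, then $m=0$, every $\tilde c_{uv}^{\,w}$ above vanishes, and Theorem 4.2 holds. Assume from now on that $N>0$.

Let $S:=\operatorname{Hom}_{\mathfrak l}(V_w,M)$. We identify it with the finite dimensional space of highest weight vectors of weight $\chi_w$. Call $\psi\in S$ *coherent* if it is fixed by every $P_{0,b}$ and by every $P_{b,b+1}$ with $1\le b<n$.

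**Proposition 7.3.** *The coherent vectors are the multiples of $m^*$.*

Proof. The vector $m^*$ is coherent by Proposition 7.2. Each $\psi_T:=\Pi_Tm^*$ is nonzero, and it spans $\Pi_TS$ by Lemma 7.1. So any coherent vector has the form $\psi=\sum a_T\psi_T$. We must show that the $a_T$ are equal.

A tableau spells a reduced word for $wu^{-1}$. Three consecutive steps $s_i,s_j,s_i$ have roots satisfying $\beta_1+\beta_3=-\langle\alpha_i,\alpha_j^\vee\rangle\beta_2$. Comparing levels forces $\langle\alpha_i,\alpha_j^\vee\rangle=-2$. Four alternating steps would force both Cartan entries to be $-2$. So no braid relation of length 3, 4, or 6 applies to a tableau. Commutations take tableaux to tableaux. By Tits's word theorem, all tableaux of shape $w/u$ are connected by commutations.

Let $T$ and $T'$ differ by commuting steps $b$ and $b+1$. Applying the projections $P_{0,t}^{u_t}$ for $t\neq b$ shows that $P_{b,b+1}$ fixes both $a_T\psi_T+a_{T'}\psi_{T'}$ and $\psi_T+\psi_{T'}$. Suppose $a_T\ne a_{T'}$. Then it fixes $\psi_T$ and $\psi_{T'}$ separately.

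By Lemma 7.1, each $V_z$ in $X\otimes X$ has highest weight $-2\alpha_k-\alpha_j$ for some $j\in J$. A highest weight vector of this weight is antisymmetric. Since nonzero maps from irreducible modules are injective, it follows that the embedding

$$V_{u_{b+1}}\to V_{u_b}\otimes X\to V_{u_{b-1}}\otimes X\otimes X$$

is antisymmetric in its last two factors.

Let $\beta,\beta'$ be the roots of these two steps of $T$, and let $x,x'\in X$ be nonzero vectors of weights $-\beta,-\beta'$. The image of the highest weight vector contains $f_{u_{b-1}}\otimes x\otimes x'$ with nonzero coefficient. By antisymmetry it also contains $f_{u_{b-1}}\otimes x'\otimes x$. Hence $\chi_{u_{b-1}}-\beta'$ is a weight of $V_{u_b}$, which implies $\beta'\ge\beta$. The same argument for $T'$ gives $\beta\ge\beta'$. This contradicts $\beta\ne\beta'$. ▯

## 8. Quantization Preserves the Squared Norms

Define $M_q$, $S_q$, the projections, and coherence in the same way for $U_q(\mathfrak l)$ over $\mathbb Q(q)$.

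**Proposition 8.1.** *The coherent vectors in $S_q$ form a line. If $\psi$ spans this line, then $\psi=\sum_T\Pi_T\psi=\sum_U\Pi^U\psi$, and*

$$\frac{(\psi,\Pi_T\psi)}{(\psi,\psi)}=\frac1N,\qquad \frac{(\psi,\Pi^U\psi)}{(\psi,\psi)}=\frac{\tilde c_{uv}^{\,w}}N.\tag{5}$$

Proof. Extend scalars to $\mathbb C((\hbar))$ by $q=e^{\hbar/2}$, and bracket $M$ from the left. Then (F3) identifies the extension of $S_q$ with $S((\hbar))$.

Under this identification, a quantum isotypic projection becomes $A^{-1}PA$. Here $P$ is the classical projection, and $A$ is a product of associators which makes the block into one bracket. The same holds for $\Pi_T$ and $\Pi^U$, since the blocks occurring in each of these are nested.

Each such $A$ is a power series in the $\hbar\Omega_{ab}$ with constant term 1. So Proposition 7.2 gives

$$Am^*=m^*,\qquad mA=m.\tag{6}$$

Thus $m^*$ is coherent for the quantum projections, and its two expansions remain valid. The functional $\phi\mapsto m\phi$ is fixed by the transposes of the projections defining coherence.

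At $\hbar=0$, the coherent vectors form a line by Proposition 7.3. The fixed functionals form a line as well, by self-adjointness. The rank of a linear system cannot increase under specialization. So both spaces are still lines over $\mathbb C((\hbar))$.

The quantum coherence equations have coefficients in $\mathbb Q(q)$. Hence the first line is spanned by some $\psi\in S_q$. By (F4), the second is spanned by $(\psi,\cdot)$. Therefore $\psi$ and $(\psi,\cdot)$ are nonzero multiples of $m^*$ and $m$. In particular $(\psi,\psi)\neq0$, because $mm^*=N\kappa\ne0$.

For $\Pi=\Pi_T$ or $\Pi^U$, the ratio in (5) is now

$$\frac{mA^{-1}\Pi Am^*}{mm^*}=\frac{m\Pi m^*}{N\kappa},$$

by (6). Proposition 7.2 supplies the values. ▯

## 9. The Count at q = 0

Proof of Theorem 4.2. Multiply $\psi$ by a power of $q$ so that it lies in the crystal lattice of $M_q$ and has nonzero image

$$\bar\psi=\sum_b a_b\,b,\qquad a_b\in\mathbb Q,$$

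at $q=0$. Since $\psi$ is a highest weight vector, each $e_j$ kills $\bar\psi$. Each $e_j$ is injective on the crystal elements that it does not kill. So only highest elements $b$ occur in $\bar\psi$.

The prefixes of a highest element are highest. Hence a highest element retained by $\Pi_T$ has prefix weights $\chi_{u_0},\dots,\chi_{u_n}$. It must therefore be $b_u\otimes b(T)$, where $b_u$ is the highest element of the crystal of $V_u$. The expansion $\psi=\sum\Pi_T\psi$ now gives

$$\bar\psi=\sum_Ta_T\;b_u\otimes b(T).$$

The crystal is orthonormal at $q=0$, so $(\psi,\psi)$ specializes to $\sum a_T^2>0$. The first equation of (5) becomes

$$\frac{a_T^2}{\sum_{T'}a_{T'}^2}=\frac1N\qquad\text{for every }T.$$

In particular, every tableau occurs in $\bar\psi$.

By (F4) and Lemma 2.1, the projection $\Pi^U$ retains $b_u\otimes b(T)$ exactly when $T$ rectifies to $U$. Since $\bar\psi=\sum_U\Pi^U\bar\psi$, every $T$ rectifies to some straight tableau. This proves (a).

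The second equation of (5) becomes

$$\frac{\#\{T:\ T\text{ rectifies to }U\}}{N}=\frac{\tilde c_{uv}^{\,w}}{N}.$$

This proves (b). ▯
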